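# Cyclic representations and Baxter's TQ equation for the open six- and eight-vertex models

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Baxter's $TQ$ equation determines the spectrum of a transfer matrix $T$ through an auxiliary matrix $Q$, without any reference state. At roots of unity $Q$ can be built on a finite-dimensional auxiliary space, as in the work of Baxter [1] and of Bazhanov and Stroganov [2]. Korff developed this into a representation-theoretic method for the periodic six-vertex model [3,4]. His matrices depend on a point of a hypersurface of cyclic representations, and this point moves in the $TQ$ equation. For nilpotent representations he found that the eigenvalues factorize and, for odd chains at even roots of unity, obey a Wronskian equation.

The periodic theory has since been extended. Miao, Lamers and Pasquier obtained factorization and Wronskian relations at all roots of unity [5]. Weston traced the factorization to cyclic representations of a Borel subalgebra, and named open chains at roots of unity as a next goal [6].

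### 1.1 Auxiliary matrices for open boundaries

The general integrable open chain has three boundary parameters at each end [7,8] and no pseudovacuum. The following is known about its $TQ$ equation.

For diagonal boundaries, $Q$-operators have been built on infinite-dimensional oscillator spaces [9]. Lazarescu and Pasquier treated general boundaries in the trigonometric case, also with an infinite-dimensional auxiliary space [10]. For the eight-vertex model, Yang and Zhang argued that $Q$ is an infinite-spin limit of fused transfer matrices, and found the eigenvalues under a boundary constraint [11].

Without a constraint, the eigenvalues are usually described by a $TQ$ equation with an inhomogeneous term [12]. For the six-vertex model at $q=e^{i\pi/N}$, Nepomechie found a closed functional relation [13]. Murgan, Nepomechie and Shi proposed a solution of it involving a square root, which they tested numerically [14].

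We know of no $Q$-operator with finite-dimensional auxiliary space for unconstrained boundaries, in either model. We construct one here. It applies to the six- and the eight-vertex model, to all chain lengths and inhomogeneities, and whenever $q^2$ is a primitive $N$-th root of unity with $N\ge2$. The results are as follows.

- An explicit matrix $Q(p)$ with $N$-dimensional auxiliary space satisfies a homogeneous $TQ$ equation. The point $p$ lies on a curve which depends on the chain length only through its parity.
- Products of two such matrices commute with $T$ and with each other, and their eigenvalues factorize.
- They satisfy an operator Wronskian equation whose right-hand side is an explicit scalar. Consequently no eigenvalue of $T$ is missed.

No relation between the boundary parameters is imposed. The curve is non-empty for an open dense set of them, which we describe explicitly.

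### 1.2 The construction procedure

Three ingredients come from earlier work.

1. The $L$-operator is Sklyanin's [15], factorized into Baxter's vectors as in [16]. Its trigonometric version is the cyclic $L$-operator of [2,3].
2. The trace over the auxiliary space is replaced by two boundary vectors, an idea taken from [10]; see [17] for related matrix products for the XYZ chain. The $K$-matrices enter through their elements between Baxter's vectors, as in the boundary vertex-face correspondence [18].
3. The $TQ$ equation is deduced from an inclusion and a projection, following [3,4]. Commuting operators are obtained by combining two intertwiners, in the spirit of [1].

The new parts are the cyclic boundary vectors and their curve, the boundary form of the inclusion and projection, and the Wronskian identity.

### 1.3 Outline of the article

Section 2 fixes notation for both models at once. Section 3 proves the local identities, which hold for any crossing parameter. Section 4 specializes to roots of unity, states and proves the main theorem, and applies it to the spectrum. Section 5 contains concluding remarks.

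## 2 Preliminaries on the six- and eight-vertex models

### 2.1 Definition

Put $\langle x,y\rangle=x_1y_2-x_2y_1$ on $\mathbb C^2$, extend it multiplicatively to tensor products, and write $\langle x|=\langle x,\cdot\,\rangle$. Define $X^\vee$ by $\langle x,Xy\rangle=\langle X^\vee x,y\rangle$. On $\mathbb C^2$ we have $XX^\vee=\det X$ and

$$\langle z,y\rangle\,x-\langle z,x\rangle\,y=\langle x,y\rangle\,z.\tag{1}$$

The $R$-matrix with crossing parameter $\eta$ is

$$R(v)=\begin{pmatrix}a&0&0&d\\0&b&c&0\\0&c&b&0\\d&0&0&a\end{pmatrix}.$$

For the **six-vertex model** set $q=e^{i\pi\eta}$ and

$$[v]=\sin\pi v,\quad \{v\}=2ie^{i\pi v},\quad \phi(v)=(e^{i\pi v},1)^t,\quad (a,b,c,d)=([v+\eta],[v],[\eta],0).$$

For the **eight-vertex model** let $\vartheta_i(v)=\theta_i(v|2\tau)$ be Jacobi's functions, with $\vartheta_1(v+1)=-\vartheta_1(v)$. Set

$$[v]=\vartheta_1(v)\vartheta_4(v),\qquad \{v\}=\frac{2\vartheta_2(v)\vartheta_3(v)}{\vartheta_2(0)\vartheta_3(0)},\qquad \phi(v)=(\vartheta_1(v),\vartheta_4(v))^t,$$

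$$\begin{aligned}\vartheta_4(0)\,a&=\vartheta_4(\eta)\vartheta_4(v)\vartheta_1(v+\eta),&\vartheta_4(0)\,b&=\vartheta_4(\eta)\vartheta_1(v)\vartheta_4(v+\eta),\\ \vartheta_4(0)\,c&=\vartheta_1(\eta)\vartheta_4(v)\vartheta_4(v+\eta),&\vartheta_4(0)\,d&=\vartheta_1(\eta)\vartheta_1(v)\vartheta_1(v+\eta).\end{aligned}$$

In both cases $[v]$ is odd, $\phi$ has period $2$, and $[v]$ and $\{v\}$ change sign under $v\to v+1$. Moreover

$$\langle\phi(s+t),\phi(s-t)\rangle=[t]\{s\}.\tag{2}$$

We use the standard properties $R(0)=[\eta]P$, with $P$ the permutation, $R(v)^\vee=R(v)$, and

$$R(v)R(-v)=[\eta+v][\eta-v],\qquad \langle y,R(v)x\rangle_0=\langle x,R(-v-\eta)y\rangle_0.\tag{3}$$

The subscript $0$ means that only the first tensor factor is paired.

### 2.2 Baxter's vectors

Throughout, $\epsilon,\epsilon',\delta\in\{\pm1\}$. Baxter's vertex-face relations [19] read

$$R(u-w)\,\phi(\mu+\epsilon u)\otimes\phi(\mu-\epsilon\eta+\epsilon w)=[u-w+\eta]\,\phi(\mu-\epsilon\eta+\epsilon u)\otimes\phi(\mu+\epsilon w),\tag{4}$$

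$$\begin{aligned}R(u-w)\,\phi(\mu+\epsilon u)\otimes\phi(\mu-\epsilon\eta-\epsilon w)={}&\frac{[\eta]\{\mu+\epsilon(u-w)\}}{\{\mu\}}\,\phi(\mu-\epsilon\eta-\epsilon u)\otimes\phi(\mu+\epsilon w)\\&+\frac{[u-w]\{\mu-\epsilon\eta\}}{\{\mu\}}\,\phi(\mu+\epsilon\eta+\epsilon u)\otimes\phi(\mu-\epsilon w).\end{aligned}\tag{5}$$

Two consequences of (4) will be needed:

$$R(t)\,\phi(\mu-\delta\eta)\otimes\phi(\mu+\delta t)=[t+\eta]\,\phi(\mu)\otimes\phi(\mu+\delta(t-\eta)),\tag{6}$$

$$\langle\phi(\mu),R(t)\,x\otimes\phi(\mu+\delta t)\rangle_0=[t]\,\langle\phi(\mu-\delta\eta),x\rangle\,\phi(\mu+\delta(t+\eta)).\tag{7}$$

The first is (4) with $u=0$, $w=-t$, $\epsilon=-\delta$ and $\mu$ replaced by $\mu-\delta\eta$. For the second apply (3), and then (4) with $u=0$, $w=t+\eta$, $\epsilon=\delta$.

### 2.3 The boundary matrices

Let $\sigma^0=1$ and $\alpha\in\{0,x,y,z\}$. The addition formulae give

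$$\langle\phi(\mu-v),\sigma^\alpha\phi(\mu+v)\rangle=\chi_\alpha(v)\gamma_\alpha(\mu),$$

where the entries in the last column below are stated up to non-zero constants.

| model | $\chi_0,\chi_x,\chi_y,\chi_z$ | $\gamma_0,\gamma_x,\gamma_y,\gamma_z$ |
|---|---|---|
| six-vertex | $[v],\ 1,\ 1,\ \cos\pi v$ | $e^{i\pi\mu},\ e^{2i\pi\mu}-1,\ e^{2i\pi\mu}+1,\ e^{i\pi\mu}$ |
| eight-vertex (modulus $\tau$) | $[v],\ \theta_4(v),\ \theta_3(v),\ \theta_2(v)$ | $\theta_2(\mu),\ \theta_3(\mu),\ \theta_4(\mu),\ \theta_1(\mu)$ |

The general solution of the reflection equation [8] is

$$K(v)=[2v]\sum_\alpha\frac{c_\alpha\,\sigma^\alpha}{\chi_\alpha(v)},\qquad c_\alpha\in\mathbb C.$$

Since $\chi_0$ is odd and the other $\chi_\alpha$ are even, $K(-v)=K(v)^\vee$ and

$$\langle\phi(\mu-\epsilon v),K(v)\phi(\mu+\epsilon v)\rangle=[2v]\,g_\epsilon(\mu),\qquad g_\epsilon=\epsilon c_0\gamma_0+\sum_{\alpha\ne0}c_\alpha\gamma_\alpha.\tag{8}$$

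The functions $g_\pm$ have period $2$ and do not depend on $v$. Let $\bar K$ and $\bar g_\pm$ belong to a second, independent set of parameters $\bar c_\alpha$.

On $\mathcal H=(\mathbb C^2)^{\otimes M}$, with inhomogeneities $\xi_1,\dots,\xi_M$, define

$$\mathcal K_0=K,\qquad \mathcal K_j(v)=R_{0j}(v-\xi_j)\,\mathcal K_{j-1}(v)\,R_{0j}(v+\xi_j),\qquad T(v)=\operatorname{Tr}_0\bar K(v+\eta)\,\mathcal K_M(v).$$

The matrices $T(v)$ commute [7] and have period $1$ in $v$. For $\xi_j=0$ they generate the open XXZ or XYZ Hamiltonian with arbitrary boundary fields.

A tilde will denote reversal of both boundary fields, that is $c_\alpha\to-c_\alpha$ and $\bar c_\alpha\to-\bar c_\alpha$ for $\alpha\neq0$. Then $\tilde K=K^\vee$ and $\tilde g_\epsilon=-g_{-\epsilon}$. Taking adjoints reverses the order of all factors, so

$$\big(\mathcal K_M(v)|_{\xi\to-\xi}\big)^\vee=\tilde{\mathcal K}_M(v),\qquad \big(T(v)|_{\xi\to-\xi}\big)^\vee=\tilde T(v).\tag{9}$$

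## 3 The construction of $Q$

Our aim is a homogeneous $TQ$ equation with the coefficients

$$A(v)=\frac{[2v+2\eta]}{[2v+\eta]}\det K(v)\,\Pi(v+\eta),\qquad D(v)=\frac{[2v]}{[2v+\eta]}\det\bar K(v+\eta)\,\Pi(v),$$

where $\Pi=\Pi_M$ and $\Pi_j(v)=\prod_{i\le j}[v-\xi_i][v+\xi_i]$. In this section $\eta$ is arbitrary. All identities are meromorphic in the variables and parameters, so factors that do not vanish identically may be cancelled.

### 3.1 The $L$-operator and the boundary vectors

Consider the lattice generated from a base point in the $(\mu,v)$-plane by the steps $(\pm\eta,\eta)$. Let $V$ be a function on it satisfying

$$V(\mu,v+\eta)=g_\epsilon(\mu+\epsilon v)\,V(\mu-\epsilon\eta,v)\qquad\text{for both signs }\epsilon.\tag{10}$$

The step $\epsilon$ changes only $\mu+\epsilon v$, and its factor depends only on $\mu+\epsilon v$. The two recursions are therefore compatible. If none of the factors vanishes, $V$ is determined by its value at the base point. At fixed $v$,

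$$\frac{V(\mu+2\eta,v)}{V(\mu,v)}=\frac{g_+(\mu+v+\eta)}{g_-(\mu-v+\eta)}.\tag{11}$$

Let $W$ be a solution of (10) with $\bar g_\epsilon$ in place of $g_\epsilon$.

The $L$-operator at site $j$ is the difference operator $L_j=\sum_\delta\ell_j^\delta(\mu,v)\,e^{-\delta\eta\partial_\mu}$, with

$$\ell^\delta_j(\mu,v)=\frac{\delta}{\{\mu\}}\;\phi(\mu+\delta(v-\xi_j))\;\langle\phi(\mu+\delta(v+\xi_j))|\ \in\operatorname{End}\mathbb C^2 .$$

Put $\mathcal V_j=L_j\cdots L_1V$, that is

$$\mathcal V_0=V,\qquad \mathcal V_j(\mu,v)=\sum_\delta\mathcal V_{j-1}(\mu-\delta\eta,v)\otimes\ell_j^\delta(\mu,v).\tag{12}$$

From $(x\langle y|)^\vee=-y\langle x|$ we get

$$\big(\mathcal V_M|_{\xi\to-\xi}\big)^\vee=(-1)^M\mathcal V_M.\tag{13}$$

The matrix $Q$ will be a sum over $\mu$ of

$$\mathcal U(\mu,v)=\{\mu\}\,W(\mu,-v-\eta)\,\mathcal V_M(\mu,v)\in\operatorname{End}\mathcal H.\tag{14}$$

### 3.2 The derivation of the $TQ$ equation

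Define vectors in the two-dimensional auxiliary space, with operator entries, by

$$Y_j^\epsilon(\mu)=\mathcal K_j(v)\,\phi(\mu+2\epsilon v)\,\mathcal V_j(\mu-\epsilon\eta,v).$$

**Lemma 1.** *For $0\le j\le M$ and both signs $\epsilon$,*

$$Y^+_j(\mu)-Y_j^-(\mu)=\det K(v)\,\Pi_j(v+\eta)\,\{\mu\}\,\phi(\mu)\,\mathcal V_j(\mu,v-\eta),\tag{15}$$

$$\langle\phi(\mu),Y_j^\epsilon(\mu)\rangle_0=[2v]\,\Pi_j(v)\,\mathcal V_j(\mu,v+\eta).\tag{16}$$

Equation (15) describes an inclusion and (16) a projection. We prove both by induction on $j$.

For $j=0$, equation (16) is (8) combined with (10). To prove (15), put $x_\pm=K(v)\phi(\mu\pm2v)$. By (10) and (8),

$$[2v]\,V(\mu-\epsilon\eta,v)=[2v]\,g_{-\epsilon}(\mu-\epsilon v)\,V(\mu,v-\eta)=\langle\phi(\mu),x_{-\epsilon}\rangle\,V(\mu,v-\eta).$$

Hence (1) gives $[2v](Y_0^+-Y_0^-)=\langle x_+,x_-\rangle\,\phi(\mu)V(\mu,v-\eta)$. By (2), $\langle x_+,x_-\rangle=\det K(v)\,[2v]\{\mu\}$, and (15) follows.

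For the inductive step put $t=v-\xi_j$ and $t'=v+\xi_j$. Insert (12) into $Y_j^\epsilon$, and evaluate the action of $R_{0j}(t')$ by (4) and (5) with $u=2v$, $w=t$. The result is

$$Y_j^\epsilon(\mu)=\sum_{\delta,\epsilon'}R_{0j}(t)\Big(Y_{j-1}^{\epsilon'}(\mu-\delta\eta)\otimes\phi(\mu+\delta t)\,\langle B_\delta^{\epsilon',\epsilon}|\Big),\tag{17}$$

where

$$\begin{aligned}B_\delta^{\delta,\delta}&=\frac{\delta[t'+\eta]}{\{\mu-\delta\eta\}}\,\phi(\mu+\delta(t'-\eta)),&B_\delta^{\delta,-\delta}&=0,\\ B_\delta^{-\delta,\delta}&=-\frac{\delta[\eta]\{\mu+\delta t'\}}{\{\mu\}\{\mu-\delta\eta\}}\,\phi(\mu-\delta(t'+\eta)),&B_\delta^{-\delta,-\delta}&=\frac{\delta[t']}{\{\mu\}}\,\phi(\mu+\delta(t'+\eta)).\end{aligned}$$

Now apply (1) and (2) to $x=\phi(\mu+\delta(t'-\eta))$, $y=\phi(\mu-\delta(t'+\eta))$ and $z=\phi(\mu+\delta(t'+\eta))$. This gives

$$B_\delta^{\delta,\delta}+B_\delta^{-\delta,\delta}=B_\delta^{-\delta,-\delta}.\tag{18}$$

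#### 3.2.1 The inclusion

By (18), $\sum_\epsilon\epsilon B_\delta^{\epsilon',\epsilon}=\epsilon'B_\delta^{\delta,\delta}$. So the difference $Y_j^+-Y_j^-$ in (17) involves only $Y_{j-1}^+-Y_{j-1}^-$, which by induction is proportional to $\phi(\mu-\delta\eta)$. Using (6) we obtain

$$Y_j^+-Y_j^-=\det K(v)\,\Pi_{j-1}(v+\eta)\,[t+\eta][t'+\eta]\,\{\mu\}\phi(\mu)\sum_\delta\mathcal V_{j-1}(\mu-\delta\eta,v-\eta)\otimes\ell_j^\delta(\mu,v-\eta).$$

This is (15).

#### 3.2.2 The projection

Pair (17) with $\phi(\mu)$ and use (7). By induction, $\langle\phi(\mu-\delta\eta),Y^{\epsilon'}_{j-1}(\mu-\delta\eta)\rangle_0$ does not depend on $\epsilon'$. By (18), $\sum_{\epsilon'}B_\delta^{\epsilon',\epsilon}=B_\delta^{-\delta,-\delta}$ for both signs $\epsilon$. Therefore

$$\langle\phi(\mu),Y_j^\epsilon\rangle_0=[2v]\,\Pi_{j-1}(v)\,[t][t']\sum_\delta\mathcal V_{j-1}(\mu-\delta\eta,v+\eta)\otimes\ell_j^\delta(\mu,v+\eta).$$

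This is (16), and Lemma 1 is proved. ∎

#### 3.2.3 The second boundary

Let $\bar Y^\epsilon(\mu)$ be the vector $Y_0^\epsilon(\mu)$ formed from $\bar K$ and $W$ at the spectral parameter $-v-\eta$. Put $Z^\epsilon(\mu)=\langle\bar Y^\epsilon(\mu),Y_M^\epsilon(\mu)\rangle_0$.

We compute the trace in $T(v)$ in the basis $f_\epsilon=\phi(\mu+\epsilon(2v+\eta))$. By (2), every $2\times2$ matrix $X$ satisfies

$$[2v+\eta]\{\mu\}\operatorname{Tr}X=-\sum_\epsilon\epsilon\,\langle f_{-\epsilon},Xf_\epsilon\rangle.$$

By definition, $\mathcal K_M(v)f_\epsilon\mathcal V_M(\mu,v)=Y_M^\epsilon(\mu+\epsilon\eta)$ and $W(\mu,-v-\eta)\bar K(v+\eta)^\vee f_{-\epsilon}=\bar Y^\epsilon(\mu+\epsilon\eta)$. Thus

$$[2v+\eta]\,T(v)\,\mathcal U(\mu,v)=Z^-(\mu-\eta)-Z^+(\mu+\eta).\tag{19}$$

On the other hand,

$$Z^+-Z^-=\langle\bar Y^+-\bar Y^-,Y_M^+\rangle_0+\langle\bar Y^-,Y_M^+-Y_M^-\rangle_0.$$

Lemma 1, applied at both boundaries, evaluates each term:

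$$Z^+(\mu)-Z^-(\mu)=[2v+\eta]\big(D(v)\,\mathcal U(\mu,v+\eta)+A(v)\,\mathcal U(\mu,v-\eta)\big).\tag{20}$$

So $\mathcal U$ satisfies a $TQ$ equation up to a total difference in $\mu$. At roots of unity this difference can be removed by a finite sum.

## 4 Roots of unity

From now on $\eta=m/N$, with $m$ and $N\ge2$ coprime. The integer $N$ is denoted by $N'$ in [4].

### 4.1 Auxiliary matrices: a geometric picture

Define $\mathbf g_\pm(\mu)=\prod_{k=0}^{N-1}g_\pm(\mu+2k\eta)$, and $\bar{\mathbf g}_\pm$ likewise. These functions have period $2\eta$. For $p=(\lambda,v)$ normalize the boundary functions by

$$V(\lambda,v)=1,\qquad W(\lambda+M\eta,-v-\eta)=1.\tag{21}$$

By (11), the shift $\mu\to\mu+2N\eta$ multiplies $\mathcal U$ and $Z^\epsilon$ by

$$\rho(\lambda,v)=\frac{\mathbf g_+(\lambda+v+\eta)\;\bar{\mathbf g}_+(\lambda-v+M\eta)}{\mathbf g_-(\lambda-v+\eta)\;\bar{\mathbf g}_-(\lambda+v+M\eta)}.\tag{22}$$

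Let $\mathcal C$ be the set of points $p$ at which the four factors in (22) and all $\{\lambda+k\eta\}$, $k\in\mathbb Z$, are non-zero, and

$$\rho(p)=1,\qquad\partial_\lambda\rho(p)\ne0.$$

This is a smooth curve with local coordinate $v$. It is invariant under $p\mapsto p^\pm=(\lambda\pm\eta,v\pm\eta)$. For $p\in\mathcal C$ define

$$\boxed{\,Q(p)=\sum_{k=0}^{N-1}\mathcal U\big(\lambda+(M+2k)\eta,\,v\big)\,}\tag{23}$$

To see the auxiliary space, consider functions on $\lambda+j\eta+2\eta\mathbb Z$ with $f(\mu+2N\eta)=\kappa f(\mu)$. They form an $N$-dimensional space, and $L_j$ maps the space with index $j-1$ to the one with index $j$. This gives a cyclic $L$-operator with three parameters $(\lambda,v,\kappa)$, corresponding to the three-dimensional hypersurface of [4]. Each boundary vector exists for one value of $\kappa$, and $\rho=1$ says that the two values agree. Thus $Q(p)=\langle W|L_M\cdots L_1|V\rangle$, and the two boundaries cut a curve out of the hypersurface.

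For the six-vertex model, $\mathbf g_\pm$ are quadratic in $e^{i\pi N\mu}$ and have the same highest and lowest coefficients. The same holds for $\bar{\mathbf g}_\pm$. The equation $\rho=1$ therefore reduces to a quadratic equation for $e^{i\pi N\lambda}$.

Reversing the boundary fields gives $\tilde\rho(\lambda,-v)=1/\rho(\lambda,v)$. Hence $\tilde p=(\lambda,-v)$ lies on $\tilde{\mathcal C}$ whenever $p\in\mathcal C$. We write $\tilde p^-=(\lambda-\eta,-v-\eta)$ and

$$h(p)=-\frac{g_+(\lambda+v+\eta)}{\bar g_-(\lambda+v+(M+2)\eta)},\qquad \mathbf Q(p,r)=Q(p)\tilde Q(r)\quad(p\in\mathcal C,\ r\in\tilde{\mathcal C}).$$

**Theorem.** *Consider either model, with any $M\geq 1$, any inhomogeneities and any boundary parameters. Let $p=(\lambda,v)$ and $p'$ lie on $\mathcal C$, and let $r,r'\in\tilde{\mathcal C}$.*

*(i) If $[2v+\eta]\neq0$, then*

$$T(v)\,Q(p)=\frac{A(v)}{h(p^-)}\,Q(p^-)+D(v)\,h(p)\,Q(p^+).\tag{24}$$

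*(ii) Let $[0]'$ be the derivative of $[v]$ at $v=0$. Then*

$$\frac{\det K(v)\;\mathbf Q(p^-,\tilde p^-)}{g_+(\lambda+v-\eta)\,g_-(\lambda-v-\eta)}-\frac{\det\bar K(v)\;\mathbf Q(p,\tilde p)}{\bar g_-(\lambda+v+M\eta)\,\bar g_+(\lambda-v+M\eta)}=(-1)^M\,\frac{2[2v]\,\Pi(v)}{[0]'}\,\partial_\lambda\rho(p)\,\mathbb 1.\tag{25}$$

*(iii) For all $u$ we have $T(u)Q(p)=Q(p)\tilde T(u)$ and $[T(u),\mathbf Q(p,r)]=0$. Moreover*

$$\mathbf Q(p,r)\,\mathbf Q(p',r')=\mathbf Q(p',r)\,\mathbf Q(p,r')=\mathbf Q(p',r')\,\mathbf Q(p,r).\tag{26}$$

*(iv) For an open dense set of boundary parameters, $\mathcal C$ has a non-empty open subset on which $Q(p)$ is invertible. Conditions (a)–(c) of Section 4.4 are sufficient.*

*Proof of (i).* Sum (19) over $\mu=\lambda+(M+2k)\eta$, $0\le k<N$. On $\mathcal C$ the functions $Z^\pm$ are periodic, so both sums on the right may be taken over the same range. Now use (20). This expresses $-T(v)Q(p)$ through the sums of $\mathcal U(\mu,v\pm\eta)$ over a period. These sums differ from $Q(p^\pm)$ only by the normalization (21). By (10), the two factors are

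$$V(\lambda+\eta,v+\eta)\,W(\lambda+(M+1)\eta,-v-2\eta)=-h(p),$$

$$V(\lambda-\eta,v-\eta)\,W(\lambda+(M-1)\eta,-v)=-1/h(p^-).$$

This proves (24). ∎

### 4.2 The Wronskian equation

We prove (ii) in three steps. Take $\lambda'$ close to $\lambda$, and normalize $\tilde V$ and $\tilde W$ by (21) at the point $(\lambda',-v)$, which need not lie on $\tilde{\mathcal C}$. Put

$$\begin{aligned}X(\mu,\mu')&=\mathcal V_M(\mu,v)\,\tilde{\mathcal V}_M(\mu',-v),&X^-(\mu,\mu')&=\mathcal V_M(\mu,v-\eta)\,\tilde{\mathcal V}_M(\mu',-v-\eta),\\ \omega(\mu,\mu')&=W(\mu,-v-\eta)\,\tilde W(\mu',v-\eta),&\omega^-(\mu,\mu')&=W(\mu,-v)\,\tilde W(\mu',v).\end{aligned}$$

*Step 1: the diagonal.* We claim that for $\lambda'=\lambda$,

$$X(\mu,\mu)=(-1)^M\,\Pi(v)\,\mathbb 1.\tag{27}$$

By (11), $V(\mu,v)\tilde V(\mu,-v)$ is independent of $\mu$, so it equals $1$. By (2), $\ell_j^\delta(\mu,v)\,\ell_j^{-\delta}(\mu,-v)=0$. With $t=v-\xi_j$ and $t'=v+\xi_j$, equations (1) and (2) give

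$$\sum_\delta\ell_j^\delta(\mu,v)\,\ell_j^\delta(\mu,-v)=\frac{[t']}{\{\mu\}}\sum_\delta\delta\,\phi(\mu+\delta t)\langle\phi(\mu-\delta t)|=-[t][t']\,\mathbb 1.$$

Induction on $j$ in (12) proves (27).

*Step 2: a bilinear identity.* Now let $\lambda'\neq\lambda$. Replace $\xi$ by $-\xi$ in (15) and take adjoints. By (9) and (13),

$$\sum_\epsilon\epsilon\,\mathcal V_M(\mu-\epsilon\eta,v)\,\langle\phi(\mu+2\epsilon v)|\,\tilde{\mathcal K}_M(v)=\det K(v)\,\Pi(v+\eta)\,\{\mu\}\,\mathcal V_M(\mu,v-\eta)\,\langle\phi(\mu)|.$$

Multiply this on the right by (15), written for the reversed fields at $(\mu',-v)$. By (3),

$$\tilde{\mathcal K}_M(v)\tilde{\mathcal K}_M(-v)=\det K(v)\,\Pi(\eta+v)\,\Pi(\eta-v).$$

Cancelling this scalar and dividing by $\langle\phi(\mu),\phi(\mu')\rangle$ leaves

$$\det K(v)\,\{\mu\}\{\mu'\}\,X^-(\mu,\mu')=\sum_{\epsilon,\epsilon'}C_{\epsilon\epsilon'}(\mu,\mu')\,X(\mu-\epsilon\eta,\mu'-\epsilon'\eta).\tag{28}$$

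Here $C_{\epsilon\epsilon'}=\epsilon\epsilon'\langle\phi(\mu+2\epsilon v),\phi(\mu'-2\epsilon'v)\rangle/\langle\phi(\mu),\phi(\mu')\rangle$. In terms of $\mu_\pm=(\mu\pm\mu')/2$, equation (2) gives

$$C_{\epsilon,\epsilon}=\frac{[\mu_-+2\epsilon v]}{[\mu_-]},\qquad C_{\epsilon,-\epsilon}=-\frac{\{\mu_++2\epsilon v\}}{\{\mu_+\}}.$$

So $C_{\epsilon\epsilon'}$ is invariant under $(\mu,\mu')\to(\mu+\epsilon\eta,\mu'+\epsilon'\eta)$, and $v\to-v$ turns it into $C_{-\epsilon,-\epsilon'}$. The case $M=0$ of (28), applied to $\bar K$ at $-v$, therefore reads

$$\det\bar K(v)\,\{\mu\}\{\mu'\}\,\omega(\mu,\mu')=\sum_{\epsilon,\epsilon'}C_{\epsilon\epsilon'}(\mu,\mu')\,\omega^-(\mu+\epsilon\eta,\mu'+\epsilon'\eta).\tag{29}$$

*Step 3: summation.* Let $\mu_0=\lambda+M\eta$ and $I=\{\mu_0+2k\eta:0\le k<N\}$. Define $\mu_0'$ and $I'$ in the same way from $\lambda'$. Put

$$S=\sum_{I\times I'}\{\mu\}\{\mu'\}\,\omega X,\qquad S^-=\sum_{(I-\eta)\times(I'-\eta)}\{\mu\}\{\mu'\}\,\omega^-X^-,$$

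$$J_{\epsilon\epsilon'}(\mu,\mu')=C_{\epsilon\epsilon'}(\mu,\mu')\,\omega^-(\mu+\epsilon\eta,\mu'+\epsilon'\eta)\,X(\mu,\mu').$$

By (29), $\det\bar K(v)\,S$ is the sum of the four functions $J_{\epsilon\epsilon'}$ over $I\times I'$. By (28) and the invariance of $C_{\epsilon\epsilon'}$, $\det K(v)\,S^-$ is the sum of the same functions over $(I-\eta-\epsilon\eta)\times(I'-\eta-\epsilon'\eta)$.

Each $J_{\epsilon\epsilon'}$ has period $2N\eta$ in $\mu$, because $p\in\mathcal C$. Under $\mu'\to\mu'+2N\eta$ it is multiplied by $1/\rho(\lambda',v)$. Only the end terms with $\epsilon'=+1$ survive in the difference:

$$\det K(v)\,S^--\det\bar K(v)\,S=\Big(1-\frac1{\rho(\lambda',v)}\Big)\sum_\epsilon\sum_{\mu\in I-2\eta}J_{\epsilon,+}(\mu,\mu_0'-2\eta).$$

Let $\lambda'\to\lambda$. The prefactor behaves as $(\lambda'-\lambda)\,\partial_\lambda\rho(p)$. Since $[k\eta]\ne0$ for $0<k<N$, the only singular term has $\epsilon=+1$ and $\mu=\mu_0-2\eta$. In that term $C_{++}\sim2[2v]/\big([0]'(\lambda-\lambda')\big)$. By (27), the right-hand side tends to

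$$-(-1)^M\,\frac{2[2v]\,\Pi(v)}{[0]'}\,\partial_\lambda\rho(p)\;\omega_0\,\mathbb 1,\qquad \omega_0=\omega^-(\mu_0-\eta,\mu_0-\eta).$$

Finally, (10) and (21) give $\omega_0=-\bar g_-(\mu_0+v)\,\bar g_+(\mu_0-v)$ and

$$S\to\mathbf Q(p,\tilde p),\qquad S^-\to-\frac{\omega_0\;\mathbf Q(p^-,\tilde p^-)}{g_+(\lambda+v-\eta)\,g_-(\lambda-v-\eta)}.$$

Dividing by $-\omega_0$ yields (25). ∎

### 4.3 The commutation relations

**Lemma 2.** *For an open dense set of parameters $(\xi,c,\bar c)$, together with $\tau$ in the eight-vertex case, the family $T(u)$ has $2^M$ distinct joint eigenvalues.*

*Proof.* The property fails exactly where the discriminants of all linear combinations of the $T(u)$ vanish. This is an analytic subset of a connected parameter space, so one example suffices. After rescaling, the eight-vertex transfer matrix tends to the six-vertex one as $\tau\to i\infty$. It is therefore enough to treat the six-vertex model.

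Take $c=\bar c$ with $(c_0,c_x,c_y,c_z)=(3,0,0,-i)$, put $\xi_j=ijs$, and let $s\to+\infty$. Consider the factors in $T(\xi_j)$, up to scalars. One $R$-matrix is the permutation $P_{0j}$. The other $R$-matrices tend to diagonal unitary matrices, since $|q|=1$. Both $K$-matrices tend to $\operatorname{diag}(4,2)$.

Hence the rescaled $T(\xi_j)$ tends to a diagonal matrix whose entries have modulus $16$ or $4$, according to the spin at site $j$. These $M$ limits separate all basis vectors. So the joint spectrum is simple for large $s$. ∎

*Proof of (iii).* The curve $\mathcal C$ and the coefficients in (24) are unchanged by $\xi\to-\xi$. Make this replacement in (24) and take adjoints. By (9) and (13), $Q(p)\tilde T(v)$ also equals the right-hand side of (24). Thus

$$T(v)Q(p)=Q(p)\tilde T(v)\qquad\text{for }p=(\lambda,v)\in\mathcal C.$$

Suppose first that the conclusion of Lemma 2 holds for both $T$ and $\tilde T$. Let $E_\Lambda$ and $\tilde E_{\Lambda'}$ be their rank-one spectral projections. Then

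$$\big(\Lambda(v)-\Lambda'(v)\big)\,E_\Lambda Q(p)\tilde E_{\Lambda'}=0.$$

Since $v$ is a local coordinate on $\mathcal C$, we get $E_\Lambda Q(p)\tilde E_{\Lambda'}=0$ unless $\Lambda=\Lambda'$ identically. The same holds for $\tilde E_{\Lambda'}\tilde Q(r)E_\Lambda$. So $Q$ and $\tilde Q$ are diagonal with respect to the two eigenbases, and

$$T(u)Q(p)=Q(p)\tilde T(u),\qquad Q(p)\tilde Q(r)Q(p')=Q(p')\tilde Q(r)Q(p).\tag{30}$$

Because $\partial_\lambda\rho\neq0$, the points $p,p',r$ can be continued analytically when the parameters vary. By Lemma 2 and continuity, (30) holds for all parameters. Combining (30) with its version for reversed fields gives (iii). ∎

### 4.4 Non-degeneracy

To prove (iv), choose zeros $x_0$ of $g_+$ and $y_0$ of $g_-$. Put $p_0=(\lambda_0,v_0)$, with $\lambda_0=(x_0+y_0)/2$ and $v_0=(x_0-y_0)/2-\eta$. Assume the following.

- (a) $x_0$ and $y_0$ are simple zeros of $\mathbf g_+$ and $\mathbf g_-$ respectively.
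- (b) $\Pi(v_0+\eta)\ne0$, and $\{\lambda_0+k\eta\}\ne0$ for all $k$.
- (c) The numbers $\mathbf g_+'(x_0)\,\bar{\mathbf g}_+(y_0+(M+1)\eta)$ and $\mathbf g_-'(y_0)\,\bar{\mathbf g}_-(x_0+(M+1)\eta)$ are non-zero and distinct.

These conditions hold on an open dense set of boundary parameters, because the zeros can be moved almost freely. In the six-vertex case $g_+$ and $g_-$ have two zeros each modulo $2$, subject only to having equal sums. In the eight-vertex case $g_+$ has four zeros modulo $2\mathbb Z+2\tau\mathbb Z$, subject only to a fixed sum, and $g_-(\mu)=g_+(1-\mu)$. The zeros of $\bar g_\pm$ can be moved independently in the same way.

The numerator and the denominator of (22) both vanish at $p_0$. By (c) and the implicit function theorem, they are equal along a smooth branch through $p_0$, and the punctured branch lies in $\mathcal C$. By periodicity, (23) can be written there as a sum over paths:

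$$Q(p)=\sum_{k=0}^{N-1}\sum_{\delta_1,\dots,\delta_M}V(\nu_0,v)\,\{\nu_M\}\,W(\nu_M,-v-\eta)\;\ell_1^{\delta_1}(\nu_1,v)\otimes\cdots\otimes\ell_M^{\delta_M}(\nu_M,v),$$

with $\nu_0=\lambda+2k\eta$ and $\nu_j=\nu_{j-1}+\delta_j\eta$.

Let $p\to p_0$. By (11) and (a), $V(\nu_0,v)\to0$ for $0<k<N$. By (c), the values of $W$ have finite non-zero limits. So $Q(p)$ tends to $\sum_\delta w_\delta\,\Psi^-_\delta\langle\Psi^+_\delta|$, where all $w_\delta\ne0$ and

$$\Psi_\delta^\pm=\bigotimes_{j=1}^M\phi\big(\nu_{j-1}+\delta_j(v_0+\eta\pm\xi_j)\big),\qquad\nu_0=\lambda_0.$$

For fixed $\delta_1,\dots,\delta_{j-1}$, the two choices of $\delta_j$ give independent vectors at site $j$, by (2) and (b). Both families $\Psi^\pm_\delta$ are therefore bases of $\mathcal H$. The limit is invertible, and so is $Q(p)$ near $p_0$ on the branch. This completes the proof of the theorem. ∎

### 4.5 The spectrum

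Assume that $\mathcal C$ is non-empty.

**Corollary 1.** *For every eigenvalue $\Lambda$ of the family $T(v)$ there are holomorphic functions $Q_\Lambda$ on $\mathcal C$ and $\tilde Q_\Lambda$ on $\tilde{\mathcal C}$ such that $Q_\Lambda(p)\tilde Q_\Lambda(r)$ is an eigenvalue of $\mathbf Q(p,r)$ on the eigenspace of $\Lambda$. It satisfies (25), and*

$$\Lambda(v)\,Q_\Lambda(p)=\frac{A(v)}{h(p^-)}\,Q_\Lambda(p^-)+D(v)\,h(p)\,Q_\Lambda(p^+).\tag{31}$$

*If $[2v]\Pi(v)\ne0$, then $Q_\Lambda(p)$ and $Q_\Lambda(p^-)$ do not both vanish.*

*Proof.* By (iii), the eigenspace of $\Lambda$ contains a common eigenvector of all $\mathbf Q(p,r)$. Call its eigenvalue $F(p,r)$. By (25), $F(p_1,r_1)\ne0$ for some $p_1,r_1$. Then (26) gives

$$F(p,r)=F(p,r_1)\,F(p_1,r)/F(p_1,r_1),$$

which is the factorization. The remaining statements follow from (24) and (25). ∎

By (23), $Q_\Lambda$ is the restriction to $\mathcal C$ of a rational function of $e^{i\pi\lambda}$ and $e^{i\pi v}$ in the six-vertex case, and of a ratio of theta functions in the eight-vertex case. At its zeros, (31) gives Bethe equations with no inhomogeneous term. The last statement of the corollary excludes complete strings of zeros away from the zeros of $[2v]\Pi(v)$. Such strings produce the degeneracies of the periodic model [4].

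The auxiliary matrix can also be eliminated. Put $p_k=(\lambda+k\eta,v+k\eta)$, $v_k=v+k\eta$ and

$$\mathcal M(v)=\begin{pmatrix}T(v)&-A(v)\\D(v)&0\end{pmatrix},\qquad y=(-1)^{m(M+1)}\prod_{k=0}^{N-1}h(p_k).$$

**Corollary 2.** *On $\mathcal C$, with the trace taken over the $2\times2$ indices,*

$$\operatorname{tr}\,\mathcal M(v_{N-1})\cdots\mathcal M(v_0)=\Big(y\prod_{k=0}^{N-1}D(v_k)+y^{-1}\prod_{k=0}^{N-1}A(v_k)\Big)\mathbb 1.\tag{32}$$

*Proof.* The shift $(\lambda,v)\to(\lambda+m,v+m)$ changes (23) only through the signs of the $M+1$ factors $\{\cdot\}$. Hence $Q(p_{k+N})=(-1)^{m(M+1)}Q(p_k)$.

Set $Q_k=H_kQ(p_k)$, where $H_0=1$ and $H_{k+1}=h(p_k)H_k$. Then $Q_{k+N}=yQ_k$, and (24) reads

$$\mathcal M(v_k)\,(Q_k,Q_{k-1})^t=D(v_k)\,(Q_{k+1},Q_k)^t.$$

So the product $\mathcal P$ of matrices in (32) multiplies $(Q_0,Q_{-1})^t$ by $z=y\prod_kD(v_k)$. Its entries commute, and its determinant is $\prod_kA(v_k)D(v_k)$. By the Cayley–Hamilton theorem, $z^2-z\operatorname{tr}\mathcal P+\det\mathcal P$ annihilates $Q_0$ and $Q_{-1}$.

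By (25), the images of $Q_0$ and $Q_{-1}$ span $\mathcal H$ for generic $v$. This proves (32) where $z\neq0$, and continuity gives the general case. ∎

For the six-vertex model at $q=e^{i\pi/N}$, (32) is a form of Nepomechie's relation [13]. Up to normalization, $z$ solves the quadratic equation behind the square root in [14]. The derivation here covers all $m$ and the eight-vertex model as well.

## 5 Concluding Remarks

The construction has a direct trigonometric limit, a property asked for in [4] in the periodic setting. Replace $\lambda$ by $\lambda+(1-\tau)/2$, rescale the boundary parameters and let $\tau\to i\infty$. Then $\phi$ tends to the six-vertex vector, and (23) tends to the six-vertex matrix $Q(p)$ up to a scalar.

Three limitations should be kept in mind.

- The matrix $Q(p)$ intertwines $T$ with $\tilde T$. The family that commutes with $T$ is $\mathbf Q(p,r)$, whose auxiliary space has dimension $N^2$.
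- The curve $\mathcal C$ can be empty for exceptional boundary parameters. This happens in the six-vertex model when both $K$-matrices are diagonal, the case treated in [9] for generic $q$.
- We have shown that every eigenvalue gives a solution of (25) and (31). We have not proved that every such solution comes from an eigenvalue, nor the degree formulae conjectured in [14].
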